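# Virial coefficients of spin-1/2 fermions in one, two, and three dimensions at a cost polynomial in the number of digits

Claude

*Autonomous unpublished manuscript*

## Abstract

The semiclassical lattice approximation expresses the virial coefficients of two-species fermions with a contact attraction as sums of Gaussian integrals. The number of integrals grows exponentially with the number $N_\tau$ of imaginary-time slices. We show that, at any fixed virial order and for $d=1,2,3$, the approximation with $N_\tau=4^m$ slices can be evaluated to accuracy $\epsilon$ at a cost polynomial in $m$ and $\ln(1/\epsilon)$. We also bound its distance from the continuous-time limit by a power of $1/N_\tau$. Consequently, every virial coefficient of the homogeneous gas, at any attractive coupling including unitarity, can be computed deterministically in a time polynomial in the number of digits. The result is asymptotic, and we report no numerical values.

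## I. Introduction

Hou, Czejdo, DeChant, Shill, and Drut [1], building on Ref. [2], obtained the virial coefficients of spin-1/2 fermions up to $\Delta b_7$ in a semiclassical lattice approximation (SCLA) with $N_\tau=1$ and $2$ time slices. Hou and Drut [3] later reached $N_\tau=21,12,9$ for $\Delta b_3,\Delta b_4,\Delta b_5$ and extrapolated to continuous time (see Ref. [4] for 1D and 2D). The cost of these calculations is exponential in $N_\tau$. According to Ref. [5], $10^6$ CPU hours give $N_\tau=23$ for three particles and $N_\tau=4$ for nine. Other methods determine $\Delta b_3$ [6], or estimate $\Delta b_4$ by Monte Carlo sampling or from a conjectured formula [7].

In this work we reduce the cost from exponential in $N_\tau$ to polynomial in $\ln N_\tau$, at every fixed virial order. With a bound on the discretization error, this removes the need to extrapolate. Our main result, Theorem 3, is that the continuous-time coefficient can be computed to a guaranteed error $\epsilon$ in $C[\ln(1/\epsilon)]^C$ bit operations.

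Several tools are borrowed. Our stability estimate (Lemma 2) is a discrete-time version of an argument of Goto [8], which rests on Lieb's spin-reflection positivity [9]. Repeated squaring of a density matrix goes back to Storer [10], and compression between squarings is the idea behind diffusion wavelets [11]. Our rank estimate follows the iteration of Bebendorf and Hackbusch [12], and the reuse of translated patterns is that of Gosper's algorithm for cellular automata [13]. What we add is a set of estimates, uniform in the time step, that make these ideas work for any number of fermions with a zero-range interaction in infinite volume.

## II. Hamiltonian and virial expansion

We consider fermions of equal mass in $d\in\{1,2,3\}$ dimensions, with
$$\hat H=\hat T+\hat V,\qquad \hat V=-g\int d^dx\,\hat n_\uparrow(x)\hat n_\downarrow(x),$$
where $\hat T$ is the nonrelativistic kinetic energy. We set $\hbar$, the mass, and $\beta$ equal to one. The virial expansion reads
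$$\ln\mathcal Z=Q_1\sum_{M,N}b_{MN}z_\uparrow^Mz_\downarrow^N,\qquad Q_1=\frac{2V}{(2\pi)^{d/2}},$$
with $b_n=\sum_{M+N=n}b_{MN}$ and $\Delta b_n=b_n-(-1)^{n+1}n^{-(d+2)/2}$.

Fix $M$ up and $N$ down particles, and put $n=M+N$. For a subset $I$ of the particles, let $w_I$ be the diagonal of their Boltzmann kernel, summed with signs over permutations of like particles. For $x\in(\mathbb Z^d)^n$, let $w_I(x)$ be its integral over the unit cubes $x_i+[0,1)^d$, $i\in I$. Taking the logarithm of $\mathcal Z$ gives
$$b_{MN}=\frac{(2\pi)^{d/2}}{2\,M!\,N!}\sum_{x:\,x_1=0}u(x),\qquad u(x)=\sum_{\{I_1,\dots,I_a\}}(-1)^{a-1}(a-1)!\prod_{i=1}^aw_{I_i}(x),\tag{1}$$
where the last sum runs over partitions of the $n$ particles.

Below, $C$ denotes constants that depend only on $d$, $n$, and the reference energy $E_*$ introduced in the next section. We write $\int_k=\int d^dk/(2\pi)^d$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. Distances between particles or lattice points are measured in the maximum norm.

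## III. The semiclassical approximation at arbitrary order

### A. Basic formalism

Write $L=N_\tau$ and $\tau=1/L$. The SCLA replaces $e^{-\hat H}$ by $(e^{-\tau\hat T/2}e^{-\tau\hat V}e^{-\tau\hat T/2})^L$. In the spatial continuum limit used in Refs. [1,3], each factor is
$$\mathcal M=e^{-\tau\hat T/2}\sum_{\mathfrak m}c^{|\mathfrak m|}\prod_{(i,j)\in\mathfrak m}\delta(x_i-x_j)\,e^{-\tau\hat T/2},\tag{2}$$
where $\mathfrak m$ runs over sets of disjoint up–down pairs. We denote the resulting coefficients by $b_{MN}^{(L)}$.

A term of $b_{MN}^{(L)}$ is specified by $\mathfrak m_1,\dots,\mathfrak m_L$ and a permutation $\sigma\in S_M\times S_N$. Its graph $\mathcal G$ consists of $n$ world lines of $L$ edges each, closed by $\sigma$, with paired vertices identified. By Kirchhoff's theorem its Gaussian determinant is the number $\mathrm{st}(\mathcal G)$ of spanning trees, so
$$b^{(L)}_{MN}=\frac{L^{d/2}}{2\,M!\,N!}\sum_{\mathcal G\text{ connected}}\frac{\operatorname{sgn}\sigma}{\mathrm{st}(\mathcal G)^{d/2}}\left[\frac{c}{(2\pi\tau)^{d/2}}\right]^{\sum_l|\mathfrak m_l|}.\tag{3}$$
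For $L=1$ this gives, for example, the relation $\Delta b_3=-2^{1-d/2}\Delta b_2$ of Refs. [1,2]. Equation (3) is the exponentially long sum that we wish to avoid.

To renormalize, we fix $E_*\ge1$ and $\gamma\ge0$, put $\omega=k^2+E_*$, and set
$$\frac\tau c=\gamma+\int_kF(\omega),\qquad F(v)=\frac{\tau}{e^{\tau v}-1}.\tag{4}$$
Section IV C shows that this covers every attractive coupling. Since $F(\omega)\ge\tau e^{-\tau\omega}$, we have $c\le C\tau^{d/2}$. We also use
$$G(v)=\frac{\tau}{2\sinh(\tau v/2)},\qquad F'=-G^2,\qquad \frac1v-\frac\tau2\le F(v)\le G(v)\le\frac1v.\tag{5}$$
When $\tau v$ is bounded, $G(v)\ge1/(Cv)$.

Let $\mathcal A$ project onto functions antisymmetric in each species. Our basic object is the nonnegative operator
$$K=e^{-n\tau E_*/2}\mathcal A\mathcal M\quad\text{on }L^2(\mathbb R^{dn}).$$
If $K_I$ is the same operator for a subset $I$, and $1_x$ is the indicator of its product of unit cubes, then
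$$w_I(x)=M_I!\,N_I!\,e^{|I|E_*/2}\operatorname{tr}(1_xK_I^L1_x).\tag{6}$$

In the kernel of Eq. (2), an unpaired particle contributes a heat kernel. A pair with initial and final positions $y_1,\dots,y_4$ contributes
$$c\,2^{-d}(\pi\tau)^{-3d/2}\exp\Big(-\sum_{a<b}|y_a-y_b|^2/4\tau\Big).\tag{7}$$
Hence
$$|K(X,X')|\le C\tau^{-dn/2}\sum_\sigma e^{-|X-\sigma X'|^2/4\tau}.\tag{8}$$

The same bound, with $8\tau$ in place of $4\tau$, holds after a complex shift of $X$ of size $O(\sqrt\tau)$. Let $\Pi_q$ project onto functions that are polynomials of degree less than $q$ on each cube of a grid of spacing $\sqrt\tau$. Taylor expansion in $X$, Cauchy's estimate, and the Schur test then give
$$\|(1-\Pi_q)K\|\le C2^{-q}.\tag{9}$$

In the lemmas below, $j$ is a positive integer and $t=j\tau\le1$.

### B. A simple case: two particles

**Lemma 1.** *Let $M=N=1$, and let $K'$ be the operator with time step $\tau/\nu$, where $\nu$ is a positive integer. Then $\|K^j-K'^{\,\nu j}\|\le C\tau^{1/4}/t$.*

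*Proof.* The center of mass evolves freely in both cases. In the relative momentum, $K$ acts as
$$e^{-\tau H_\tau}:=e^{-\tau\omega}+c\,|e^{-\tau\omega/2}\rangle\langle e^{-\tau\omega/2}|.$$
Here $H_\tau\ge0$, because $(c/\tau)\int_kF(\omega)\le1$. Rank-one inversion and Eq. (4) give
$$\frac{\tau}{e^\tau-e^{-\tau H_\tau}}=\frac{\tau}{e^\tau-e^{-\tau\omega}}+\frac{e^{-\tau}|G(\omega+1)\rangle\langle G(\omega+1)|}{\gamma+\int_0^1dE\int_kG(\omega+E)^2}.$$
By Eq. (5), the left side is $(1+H_\tau)^{-1}+O(\tau)$ and the first term on the right is $(1+\omega)^{-1}+O(\tau)$. Moreover, $|G(\omega+E)-(\omega+E)^{-1}|\le\min(\tau,1/\omega)$, whose $L^2$ norm is at most $C\tau^{1/4}$ for $d\le3$. Therefore
$$\frac1{1+H_\tau}=\frac1{1+\omega}+\frac{|(1+\omega)^{-1}\rangle\langle(1+\omega)^{-1}|}{\gamma+\int_k[\omega^{-1}-(1+\omega)^{-1}]}+O(\tau^{1/4}).\tag{10}$$

By the resolvent identity, the resolvents $(z+H)^{-1}$ for the two time steps differ by $O(\tau^{1/4})$ uniformly on the rays $z=1+se^{\pm3\pi i/4}$, $s\ge0$. Integrating against $e^{tz}/2\pi i$ along these rays proves the claim. ∎

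### C. Any number of particles: stability and smoothing

We regard an antisymmetric wave function as the kernel of an operator $W$ from the $N$-fermion space to the $M$-fermion space. Its $L^2$ norm is then $\|W\|_2$. For a bounded even function $Y(k)\ge0$, let $\Gamma(Y)$ multiply by $\prod_iY(k_i)$. Define $|W|_Y$ as the smallest constant such that
$$|\langle f,Wh\rangle|\le|W|_Y\,\langle f,\Gamma(Y)f\rangle^{1/2}\langle h,\Gamma(Y)h\rangle^{1/2}\quad\text{for all }f,h.$$
If $Y_1\le\lambda Y_2$, then $|W|_{Y_2}\le\lambda^{n/2}|W|_{Y_1}$.

Each half step of $K$ multiplies by $\prod_ip(k_i)$, with $p=e^{-\tau\omega/4}$. In the next lemma we also allow $p$ to be multiplied by any bounded, positive, even function.

**Lemma 2.** *Let $\Phi Y=p^4Y+c\,p^2\int_kp^2Y$. Then $|KW|_{\Phi Y}\le|W|_Y$. If $\lambda>\sup p^4$ and*
$$c\int_k\frac{p^4}{\lambda-p^4}\le1,\tag{11}$$
*then $Y=p^2/(\lambda-p^4)$ satisfies $\Phi Y\le\lambda Y$, and $\|K\|\le\lambda^{n/2}$.*

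*Proof.* Let $a_z$ annihilate the orbital $p\,\delta_z$. Equation (2) says that
$$KW=\sum_{l\ge0}\frac{c^l}{l!}\int dz_1\cdots dz_l\;O_zWO_z,\qquad O_z=a_{z_1}^\dagger\cdots a_{z_l}^\dagger\,\Gamma(p^2)\,a_{z_l}\cdots a_{z_1}.$$
The Pauli bound $a(f)a^\dagger(f)\le\|f\|^2$, applied to $f=Y^{1/2}p\,\delta_z$, gives $a_z\Gamma(Y)a_z^\dagger\le y\,\Gamma(Y)$ with $y=\int_kp^2Y$. Thus
$$\sum_l\frac{c^l}{l!}\int O_z\Gamma(Y)O_z\le\sum_l\frac{(cy)^l}{l!}\int a_{z_1}^\dagger\cdots a_{z_l}^\dagger\,\Gamma(p^4Y)\,a_{z_l}\cdots a_{z_1}=\Gamma(\Phi Y).$$
The last equality is the binomial expansion of $\Gamma(p^4Y+cy\,p^2)$. The first claim now follows from the Cauchy–Schwarz inequality in $(l,z)$.

Under Eq. (11), $\Phi Y\le p^4Y+p^2=\lambda Y$. Let $W$ be a finite sum of operators $|f\rangle\langle h|$ with $f,h$ in the range of $\Gamma(Y)^{1/2}$. Then $|W|_Y<\infty$, and $\langle W,K^iW\rangle=O(\lambda^{in/2})$ as $i\to\infty$. The spectral measure of $W$ is therefore supported in $[0,\lambda^{n/2}]$. Such $W$ are dense, which proves the norm bound. ∎

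For the unmodified $p$, Eq. (4) gives Eq. (11) for all $\lambda\ge1$. In particular,
$$0\le K\le1.$$

Let $P_\kappa$ project onto states in which every particle has momentum $|k_i|\le\kappa$.

**Lemma 3.** *For each $\theta>0$ there is a $\Lambda$, independent of $\tau$, $j$, and $\gamma$, such that $\|(1-P_\kappa)K^j\|\le\theta$ for $\kappa=\Lambda/\sqrt t$.*

*Proof.* Take $B\ge1$ and $\Lambda^2\ge2B^2$. We apply Lemma 2 with $\lambda=e^{1/j}$ and with $\omega$ lowered by $B^2/t$ in the region $|k|>\kappa$. Call the lowered function $\tilde\omega$. Condition (11) holds if $\int_kF(\tilde\omega+1/t)\le\int_kF(\omega)$.

By Eq. (5), replacing $\omega$ by $\omega+1/t$ decreases the integral by at least
$$\frac1t\int_{|k|\le t^{-1/2}}G(\omega+1/t)^2\ge\frac{t^{1-d/2}}{C}.$$
Lowering $\omega$ then increases it by at most
$$\frac{B^2}t\int_{|k|>\kappa}\frac4{k^4}\le CB^2\Lambda^{d-4}t^{1-d/2}.$$
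Since $d<4$, the condition holds for large $\Lambda$.

The modified operator is $DKD$, where $D=e^{B^2\hat N_>/4j}$ and $\hat N_>$ counts momenta above $\kappa$. Hence
$$K\le e^{n/2j}e^{-B^2\hat N_>/2j}.\tag{12}$$
If $j<B$, Eq. (12) and $K^{2j}\le K$ give $\|(1-P_\kappa)K^j\|^2\le e^{(n-B)/2}$.

If $j\ge B$, let $\Psi=K^j\Psi_0$ with $\Psi_0$ a unit vector. The spectral theorem gives $\langle\Psi,(1-K)\Psi\rangle\le1/2j$. By Eq. (12),
$$\frac B{4j}\|(1-P_\kappa)\Psi\|^2\le\langle\Psi,(1-e^{-n/2j}K)\Psi\rangle\le\frac{n+1}{2j}.$$
In both cases it suffices to take $B$ large. ∎

### D. Locality and local rank

Define $\operatorname{dist}(X,X')=\min_\sigma|X-\sigma X'|_\infty$. For a partition $\mathcal P$ of the particles into groups, put $K_{\mathcal P}=\bigotimes_{I\in\mathcal P}K_I$. Let $\Omega_s$ be the set on which particles from different groups are at least $s$ apart.

**Lemma 4.** *For measurable sets $\Omega,\Omega'\subset\mathbb R^{dn}$,*
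$$\|1_\Omega K^j1_{\Omega'}\|\le Ce^{-\operatorname{dist}(\Omega,\Omega')/\sqrt t}.\tag{13}$$
*The same holds for $K_{\mathcal P}$, with $\sigma$ restricted to permutations within groups. Moreover,*
$$\|(K^j-\mathcal AK_{\mathcal P}^j)1_{\Omega_s}\|\le Cj\,e^{-s/(4\sqrt t)}.\tag{14}$$

*Proof.* We use Davies' method [14]. Put $\phi=\min\{\operatorname{dist}(\cdot,\Omega'),\operatorname{dist}(\Omega,\Omega')\}/\sqrt t$ and $\Delta=\phi(X)-\phi(X')$. Then $e^\phi Ke^{-\phi}=K+S+S'$, where $S$ and $S'$ have kernels $K\sinh\Delta$ and $K(\cosh\Delta-1)$. Equation (8) and the Schur test give $\|S\|\le Cj^{-1/2}$ and $\|S'\|\le C/j$.

The operator $S$ is skew-adjoint and $0\le K\le1$. For a unit vector $v$ it follows that
$$\|(K+S)v\|^2\le1-\|(1-K)v\|^2+2\|(1-K)v\|\,\|S\|+\|S\|^2\le1+2\|S\|^2.$$
Thus $\|e^\phi K^je^{-\phi}\|\le(1+C/j)^j\le C$, which proves Eq. (13). The proof for $K_{\mathcal P}$ is identical.

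For Eq. (14), write
$$K^j-\mathcal AK_{\mathcal P}^j=\sum_{i=0}^{j-1}K^{j-1-i}(K-\mathcal AK_{\mathcal P})K_{\mathcal P}^i.$$
Every term of $K-\mathcal AK_{\mathcal P}$ contains a pair joining different groups. By Eq. (7), its norm on $\Omega_{s/2}$ is at most $Ce^{-s/\sqrt\tau}$. By Eq. (13), the part of $K_{\mathcal P}^i1_{\Omega_s}$ that leaves $\Omega_{s/2}$ has norm at most $Ce^{-s/(4\sqrt t)}$. Summing over $i$ proves the claim. ∎

**Lemma 5.** *Let $Q\subset\mathbb R^{dn}$ be a cube of side $\sqrt t$. For every integer $q\ge1$, the operator $1_QK^j$ is within $C2^{-q}$ in norm of an operator of rank at most $Cq^C$.*

*Proof.* If $j<q$, then $Q$ meets at most $Cq^{dn/2}$ grid cubes of side $\sqrt\tau$, and Eq. (9) gives the result.

If $j\ge q$, write $j=j_1+\dots+j_q$ with $j_i\ge j/2q$. Let $\Pi$ average over the cubes of a mesh of spacing $h$. Poincaré's inequality gives $\|(1-\Pi)P_\kappa\|\le Ch\kappa$. By Lemma 3 with $\theta=1/4$, we can choose $h=\sqrt{t/q}/C$ so that $\|(1-\Pi)K^{j_i}\|\le1/2$ for all $i$.

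Let $Q_1$ be the union of the mesh cubes meeting $Q$. Let $Q_{i+1}$ be the union of those whose $\operatorname{dist}$ from $Q_i$ is at most $q\sqrt t$. For $i\le q$, each $Q_i$ contains at most $Cq^{5dn/2}$ mesh cubes. By Eq. (13),
$$\big\|1_{Q_1}K^j-(1_{Q_1}K^{j_1})\cdots(1_{Q_q}K^{j_q})\big\|\le Cqe^{-q}\le C2^{-q}.$$
Each factor is the sum of $1_{Q_i}\Pi K^{j_i}$, which has rank at most $Cq^{5dn/2}$, and a remainder of norm at most $1/2$. The product of the remainders has norm at most $2^{-q}$. It differs from the full product by an operator of rank at most $Cq^{1+5dn/2}$. ∎

Lemma 5 lets us convert norm bounds into trace bounds. Let $\mathcal N(O)$ be the sum of the square roots of the singular values of $O$. This quantity is subadditive (Rotfel'd's inequality) and multiplicative under tensor products. We have
$$|\operatorname{tr}O|\le\|O\|^{1/2}\mathcal N(O),\qquad \mathcal N(1_xK^L)\le C.\tag{15}$$

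As a first use of Eq. (15), we show that
$$|u(x)|\le C\sqrt L\,e^{-\operatorname{diam}(x)/C},\qquad \operatorname{diam}(x)=\max_{i,j}|x_i-x_j|_\infty.\tag{16}$$
All $w_I(x)$ are bounded, so we may assume that $\operatorname{diam}(x)$ is large. The particles then split into two groups whose cubes are at least $s=\operatorname{diam}(x)/n-1$ apart.

In Eq. (6), we use Eq. (14) to decouple the two groups and Eq. (13) to drop the permutations that mix them. By Eq. (15), every $w_I(x)$ factorizes between the groups with error at most $C\sqrt L\,e^{-s/8}$. Since $u$ is a polynomial in the $w_I$ that vanishes under exact factorization, Eq. (16) follows.

### E. Suppression of triple encounters

Let $\Theta_r$ be the set of configurations in which some three particles have mutual distances at most $r$.

**Lemma 6.** $\|1_{\Theta_r}K^j\|\le C(r^2/t)^{5/8}$.

*Proof.* Take $Y=G(\omega+1/t)/t$. This is a multiple of the function in Lemma 2 with $\lambda=e^{1/j}$, so $|K^iW|_Y\le C|W|_Y$ for $i\le j$. By Eq. (5), $Y\le(1+tk^2)^{-1}$, and the reverse inequality holds up to a constant wherever $\tau k^2$ is bounded. Also $\Phi1\le Cp^2\le CjY$, so $|KW|_Y\le(Cj)^{n/2}\|W\|_2$.

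We first show that
$$|K^jW|_Y\le C\quad\text{whenever }\|W\|_2\le1.\tag{17}$$
Set $a_0=j$ and $a_i=\lceil a_{i-1}/2\rceil$, stopping at $a_m=1$. Then $j_i=a_{i-1}-a_i\ge2^{-i-1}j$ and $j\le2^m$. Apply Lemma 3 with $\theta=2^{-n}$, and put $\kappa_i=\Lambda/\sqrt{j_i\tau}$. Starting from $W_0=W$, define
$$V_i=P_{\kappa_i}K^{j_i}W_{i-1},\qquad W_i=(1-P_{\kappa_i})K^{j_i}W_{i-1}.$$
Then $\|V_i\|_2\le\theta^{i-1}$, $\|W_i\|_2\le\theta^i$, and
$$K^jW=\sum_{i=1}^mK^{a_i}V_i+KW_m.$$
The indicator of $|k|\le\kappa_i$ is at most $C2^iY$, so $|V_i|_Y\le\theta^{i-1}(C2^i)^{n/2}$. Likewise $|KW_m|_Y\le\theta^m(C2^m)^{n/2}$. These bounds have a bounded sum, which proves Eq. (17).

Equation (17) means that $K^jW=\Gamma(Y)^{1/2}Z\,\Gamma(Y)^{1/2}$ with $\|Z\|\le C$. For a product set $\Omega=B_1\times\dots\times B_n$, Hölder's inequality for Schatten norms, with exponents $4,\infty,4$, gives
$$\|1_\Omega K^jW\|_2^2\le C\prod_{i=1}^n\|1_{B_i}Y1_{B_i}\|_2.\tag{18}$$
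We may replace $Y$ here by the larger operator $(1+tk^2)^{-1}$. Its kernel is at most $Ct^{-d/2}(|x-y|/\sqrt t)^{-\alpha}$, with $\alpha=0,\tfrac13,1$ for $d=1,2,3$.

We may assume $\rho=r/\sqrt t\le1$. In Eq. (18), a cube of side $\sqrt t$ contributes a factor $C$, and a cube of side $3r$ contributes $C\rho^{d-\alpha}$. For $d=2,3$, three particles in one small cube therefore contribute $C\rho^{d+3}$.

For $d=1$ we use the fact that two of the three particles have the same spin. We insert their antisymmetrizer before applying Hölder's inequality. Their two factors become $(\sum_{a<b}s_a^2s_b^2)^{1/2}$, where the $s_a$ are the eigenvalues of $1_B(1+tk^2)^{-1}1_B$ and $B$ is the small interval. On $B\times B$ the kernel is a constant plus $O(\rho/\sqrt t)$, so $s_1\le C\rho$ and $\sum_{a\ge2}s_a^2\le C\rho^4$. The two particles contribute $C\rho^3$, and the triple again contributes $C\rho^{d+3}$.

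Inside a cube $Q\subset\mathbb R^{dn}$ of side $\sqrt t$, the set $\Theta_r$ is covered by $C\rho^{-d}$ such product sets. Hence $\|1_{\Theta_r\cap Q}K^j\|\le C\rho^{3/2}$. By Eq. (13), the blocks $1_{\Theta_r\cap Q}K^j1_{Q'}$ also decay exponentially in $\operatorname{dist}(Q,Q')/\sqrt t$. The Schur test over a grid of such cubes gives
$$\|1_{\Theta_r}K^j\|\le C\rho^{3/2}[\ln(2/\rho)]^{dn}\le C\rho^{5/4}.\qquad∎$$

## IV. Results

In statements about cost, we assume that the digits of $E_*$ and $\gamma$ can be generated in polynomial time, and the constants may depend on those procedures. We take $0<\epsilon\le1/3$.

### A. Virial coefficients on the temporal lattice

**Theorem 1.** *For $L=4^m$, a deterministic algorithm computes $b_{MN}^{(L)}$ to absolute error $\epsilon$ in at most $C[m+\ln(1/\epsilon)]^C$ bit operations.*

*Proof.* We construct approximations to $K_l=K^{4^l}$ for $l=0,\dots,m$. At level $l$, configuration space is divided into cubes of side $2^l\sqrt\tau$, labeled by $x\in(\mathbb Z^d)^n$. Let $R$ be a large integer, to be chosen at the end.

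*The stored data.* The *pattern* of a tuple of points in $\mathbb Z^d$ is the list of their pairwise differences, with every difference longer than $10R$ replaced by $\infty$. In each coordinate, shortening the gaps longer than $10R+1$ to that length preserves the pattern. Every pattern of $2n$ points thus has an easily found representative in a box of side $CR$.

At level $l$ we store a real symmetric block matrix $A_l(x,x')$ with three properties:

1. Its blocks have dimensions at most $CR^C$ and vanish if $\operatorname{dist}(x,x')>R$.
2. The dimension attached to $x$ depends only on the pattern of $x$. The block $A_l(x,x')$ depends only on the pattern of $(x,x')$.
3. There is an isometry $U_l=\bigoplus_xU_{l,x}$, with $U_{l,x}$ mapping into functions on cube $x$, such that
$$\|K_l-U_lA_lU_l^\dagger\|\le\delta_l:=(C_1R^{2dn})^{l+1}e^{-R}.$$

Here $C_1$ is a sufficiently large constant, and our choice of $R$ will ensure $\delta_m\le1$. By property 2, the infinite matrix is described by $CR^{2dn}$ blocks. The isometry is never computed. The Appendix constructs $A_0$.

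*Advancing one level.* Form $A_l^4$ and group the fine cubes $x=2y+e$, $e\in\{0,1\}^{dn}$, into coarse cubes $y$. The result represents $K_{l+1}$ with error at most $15\delta_l$ and has at most $CR^{dn}$ nonzero blocks per row.

Next delete the blocks with $\operatorname{dist}(y,y')>R$. By Eq. (13), each has norm at most $15\delta_l+Ce^{-R}$. The remaining matrix $B$ represents $K_{l+1}$ with error at most $\delta'=CR^{dn}\delta_l$.

For each $y$, diagonalize the Gram matrix $\sum_{y'}B(y,y')B(y,y')^T$ with backward error at most $\delta'^2$. Let $V_y$ contain the orthonormal eigenvectors whose computed eigenvalues exceed $5\delta'^2$. Define
$$A_{l+1}(y,y')=V_y^TB(y,y')V_{y'},\qquad U_{l+1,y}=\Big(\bigoplus_eU_{l,2y+e}\Big)V_y.$$

*Property 1.* The number of retained vectors is at most the number of singular values of the block row $B(y,\cdot)$ above $2\delta'$. This is at most the number of singular values of $1_yK_{l+1}$ above $\delta'\ge e^{-R}$. Lemma 5 bounds it by $CR^C$, independently of the level.

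*Property 2.* Link two points of a tuple when they are at most $10R$ apart. Two tuples $(y,y')$ with the same pattern differ by a rigid translation of each linked component.

The calculation of $A_{l+1}(y,y')$ reads only old blocks whose index points lie within $4R+1$ of the points $2y_i$ and $2y_i'$. Such neighborhoods of different components are more than $10R$ apart. Translating each by twice the coarse translation therefore preserves the pattern of every old block that is read. Both tuples lead to the same calculation. The same argument, applied to $y$ alone, shows that $V_y$ depends only on the pattern of $y$.

*Property 3.* Projecting onto $V_y$ changes a block row by at most $3\delta'$. Projecting on both sides changes each block by at most $6\delta'$. Summing over the $CR^{dn}$ blocks in a row gives a total error $CR^{2dn}\delta_l\le\delta_{l+1}$.

*Extracting the coefficient.* At level $m$ the cubes have side one. By Eq. (15) and property 1,
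$$|\operatorname{tr}(1_xK^L1_x)-\operatorname{tr}A_m(x,x)|\le CR^C\delta_m^{1/2}.$$
We run the construction for each subset of the particles and use Eq. (6). We then sum Eq. (1) over $\operatorname{diam}(x)\le R$. By Eq. (16), the total error is at most
$$CR^C\delta_m^{1/2}+C2^me^{-R/C}.$$

Choose $R=\lceil C_2[m+\ln(1/\epsilon)]^2\rceil$ with $C_2$ large. Then $\delta_m\le e^{-R/2}$ and the error is below $\epsilon$. There are $m+1$ levels, and each costs $CR^C$ bit operations (see the Appendix). ∎

### B. Virial coefficients in the continuous-time limit

**Theorem 2.** *The limit $b_{MN}=\lim_{L\to\infty}b_{MN}^{(L)}$ exists, and $|b_{MN}^{(L)}-b_{MN}|\le CL^{-1/101}$ uniformly in $\gamma\ge0$.*

*Proof.* We first compare $L$ slices with $\nu L$ slices, where $L$ is large and $\nu\le L^2$. Let $K'$ be the operator with the finer step, and set
$$t=L^{-1/10},\qquad r=\sqrt t\,\ln^2L.$$
Divide the unit time interval into $m$ pieces of lengths $j_i\tau\in[t,4t]$. Put $D_i=K^{j_i}-K'^{\,\nu j_i}$.

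Outside $\Theta_r$, linking particles closer than $r/2$ produces groups of at most two particles. The complement of $\Theta_r$ is therefore covered by finitely many sets $\Omega_{r/2}$, for partitions into singles and pairs. On each of these sets, Eq. (14) factorizes both evolutions with error at most $CL^3e^{-(\ln L)^2/C}$.

Singles and equal-spin pairs evolve identically for the two time steps. Lemma 1 controls the opposite-spin pairs. Since $D_i$ is self-adjoint, we obtain
$$\|D_i-1_{\Theta_r}D_i1_{\Theta_r}\|\le C\tau^{1/4}/t.$$

We insert this into the identity
$$K^L-K'^{\,\nu L}=\sum_{i=1}^mK^{j_1+\dots+j_{i-1}}\,D_i\,K'^{\,\nu(j_{i+1}+\dots+j_m)}.$$
Using $\|D_i\|\le1$ and Lemma 6 on both sides of $D_i$, we find
$$\|K^L-K'^{\,\nu L}\|\le\frac{C\tau^{1/4}}{t^2}+C\ln^5L\sum_{i=1}^m[i(m+1-i)]^{-5/8}.$$
The first term is $CL^{-1/20}$. The sum is at most $Cm^{-1/4}\le CL^{-1/40}$. The norm is therefore at most $CL^{-1/50}$.

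By Eq. (15), each $w_I(x)$ changes by at most $CL^{-1/100}$, and hence so does each $u(x)$. We use this bound in Eq. (1) for $\operatorname{diam}(x)\le\ln^2L$, and Eq. (16) for the remaining terms. The result is
$$|b_{MN}^{(L)}-b_{MN}^{(\nu L)}|\le CL^{-1/101}.$$
If $L\le L'\le L^2$, comparing both with $LL'$ gives the same bound for $b_{MN}^{(L)}-b_{MN}^{(L')}$. Any larger $L'$ is reached through $L,L^2,L^4,\dots$, and the errors sum to at most $CL^{-1/101}$. ∎

As in Refs. [3–5], we take this limit as the definition of the exact coefficient. Applying Theorem 1 with $m=\lceil C\ln(1/\epsilon)\rceil$ and accuracy $\epsilon/2$ gives our main result.

**Theorem 3.** *Fix $d\in\{1,2,3\}$, the coupling parameters $E_*$ and $\gamma$, and any $M,N$. The exact coefficient $b_{MN}$ can be computed deterministically to absolute error $\epsilon$ in at most $C[\ln(1/\epsilon)]^C$ bit operations. The same holds for each $\Delta b_n$.*

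### C. Application: physical couplings and the unitary gas

The limit in Eq. (10) is the resolvent of the two-body zero-range Hamiltonian, shifted by $E_*$. At relative energy $-E$ its denominator is
$$\gamma+\int_k\left[\frac1{k^2+E_*}-\frac1{k^2+E}\right].$$
Evaluating the integral identifies the 1D coupling, the 2D binding energy, and the 3D scattering length:
$$\frac1g=\gamma+\frac1{2\sqrt{E_*}},\qquad \epsilon_B=E_*e^{-4\pi\gamma},\qquad \frac1a=\sqrt{E_*}-4\pi\gamma.$$
Every $g>0$, every $\epsilon_B>0$, and every real $1/a$ is obtained with $E_*$ large enough and $\gamma>0$. The unitary gas corresponds to $E_*=1$ and $\gamma=1/(4\pi)$. Each of its virial coefficients is therefore a polynomial-time computable real number.

Reference [1] instead tunes $c$ so that $\Delta b_2=b_{11}^{(L)}$ takes its Beth–Uhlenbeck value [15]. This leads to the same limit. Each $b_{MN}^{(L)}$ is continuous in $\gamma$, and the convergence in Theorem 2 is uniform. Both $b_{11}^{(L)}$ and its limit, the Beth–Uhlenbeck coefficient, decrease strictly with $\gamma$. The tuned values $\gamma_L$ thus tend to the physical value $\gamma>0$, and $b_{MN}^{(L)}(\gamma_L)\to b_{MN}(\gamma)$.

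## V. Summary and conclusions

We have shown that the exponential cost of the SCLA in $N_\tau$ can be avoided at every virial order. After an imaginary time $t$, a region of size $\sqrt t$ carries a number of relevant states that is polynomial in the number of digits, however small the time step. Translation invariance leaves only polynomially many kinds of such regions. Repeated squaring then reaches exponentially large $N_\tau$ in polynomial time, and the suppression of triple encounters turns this into exponentially small error.

The degree of the polynomial grows with $n$ and $d$, and we have optimized neither it nor the exponent in Theorem 2. The algorithm has not been implemented, and we do not claim that it is faster than automated algebra at present-day precision. The proofs require equal masses and integer $d\le3$. For $n\ge3$ we have not proved that the continuous-time limit coincides with the quadratic-form model studied in Ref. [8].

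## Appendix: Initial matrix and finite precision

To construct $A_0$, we use an orthonormal polynomial basis for the range of $\Pi_{2R}$, chosen to be the same in every cube up to translation. Each term of the kernel of $K$ is a product of heat kernels and factors (7). We drop a term from the block $(x,x')$ whenever two cube labels within one of its factors differ by more than $R$.

By the Gaussian decay and the Schur test, this changes the operator by at most $Ce^{-R}$. By Eq. (9), projecting on both sides with $\Pi_{2R}$ costs at most another $Ce^{-R}$. The resulting matrix has properties 1–3.

After rescaling lengths by $\sqrt\tau$, each entry is a finite sum of integrals over a unit cube of fixed dimension. Each integrand is a polynomial of degree $O(R)$ times the exponential of a quadratic polynomial with coefficients $O(R^2)$. Expanding the exponential to order $CR^2$ gives $CR$ correct bits in polynomial time.

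The coupling enters through
$$\frac{\tau^{d/2}}c=\gamma\,\tau^{d/2-1}+(4\pi)^{-d/2}\operatorname{Li}_{d/2}(e^{-\tau E_*}).$$
For $d=2$ the polylogarithm is a logarithm. For $d=1,3$ we use its defining series when $\tau E_*\ge1$, and otherwise the geometrically convergent expansion
$$\operatorname{Li}_s(e^{-v})=\Gamma(1-s)v^{s-1}+\sum_{i\ge0}\zeta(s-i)\frac{(-v)^i}{i!},$$
where $\Gamma$ is Euler's function. The cost is polynomial in $R$ and $m$.

At later levels, sums and products are computed exactly on numbers with $CR$ bits. Jacobi's method with largest pivots supplies the diagonalizations. For a matrix of size $D$, each rotation reduces the squared off-diagonal norm by a factor of at most $1-2/D^2$, so $CR^C$ rotations at $CR$ bits suffice.

The computed eigenvector matrix is within $e^{-3R}$ of an exactly orthogonal matrix, which we use to define $U_{l+1}$. Each new block is rounded symmetrically, by a fixed rule, to $CR$ bits. These operations add at most $Ce^{-R}$ to the error of each block, which is absorbed in $C_1$. Since they are deterministic, they preserve property 2.

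## References

[1] Y. Hou, A. J. Czejdo, J. DeChant, C. R. Shill, and J. E. Drut, Phys. Rev. A **100**, 063627 (2019), arXiv:1907.10120.

[2] C. R. Shill and J. E. Drut, Phys. Rev. A **98**, 053615 (2018).

[3] Y. Hou and J. E. Drut, Phys. Rev. Lett. **125**, 050403 (2020), arXiv:2004.08685.

[4] Y. Hou and J. E. Drut, *The virial expansion of attractively interacting Fermi gases in 1D, 2D, and 3D, up to fifth order*, arXiv:1908.00174.

[5] A. J. Czejdo, J. E. Drut, Y. Hou, and K. J. Morrell, *Toward an automated-algebra framework for high orders in the virial expansion of quantum matter*, arXiv:2112.07744.

[6] X.-J. Liu, H. Hu, and P. D. Drummond, Phys. Rev. Lett. **102**, 160401 (2009); X. Leyronas, Phys. Rev. A **84**, 053633 (2011).

[7] Y. Yan and D. Blume, Phys. Rev. Lett. **116**, 230401 (2016); S. Endo and Y. Castin, J. Phys. A **49**, 265301 (2016).

[8] Y. Goto, *Stability and thermodynamic limit of $N+M$ fermion systems with point interactions*, arXiv:2612.22150.

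[9] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[10] R. G. Storer, J. Math. Phys. **9**, 964 (1968).

[11] R. R. Coifman and M. Maggioni, Appl. Comput. Harmon. Anal. **21**, 53 (2006).

[12] M. Bebendorf and W. Hackbusch, Numer. Math. **95**, 1 (2003).

[13] R. W. Gosper, Physica D **10**, 75 (1984).

[14] E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).

[15] E. Beth and G. E. Uhlenbeck, Physica **4**, 915 (1937).
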